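# A short proof of the existence of antiresonant solitary waves in mass-in-mass lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faver, Goodman and Wright proved that, under an antiresonance condition, a nondegenerate solitary wave of the Fermi–Pasta–Ulam–Tsingou lattice persists in the mass-in-mass lattice when the resonators are light or their springs are stiff. We give one short, self-contained proof of both theorems. The balance of total momentum eliminates the stiffness, and the resonator is an explicit average over a unit interval. A single contraction then gives existence, uniqueness and the optimal convergence rate in every Sobolev norm. No Fourier analysis is used.

## 1. The problem and the result

A mass-in-mass lattice is a chain of unit masses with nearest-neighbour potential $V$. Each mass carries a resonator of mass $\mu>0$ on a linear spring of stiffness $\kappa>0$. Put
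$$F=V',\qquad \delta f(x)=f(x+\tfrac12)-f(x-\tfrac12).$$
The profiles of a travelling wave of speed $c\neq0$ satisfy
$$
\begin{aligned}
c^2\rho_1''-\delta^2F(\rho_1)-\kappa\,\delta\rho_2&=0,\\
c^2\mu\,\rho_2''+\kappa(1+\mu)\rho_2+\mu\,\delta F(\rho_1)&=0.
\end{aligned}\tag{1}
$$
The *antiresonance condition* is
$$\frac{\kappa(1+\mu)}{c^2\mu}=\omega^2,\qquad \omega=2\pi n,\quad n\in\mathbb N.\tag{2}$$

For $\beta>0$, let $X^s$ be the weighted Sobolev space with norm $\|f\|_s=\|\cosh^\beta(\cdot)f\|_{H^s(\mathbb R)}$. Let $E^s$ be its subspace of even functions, and $E^s_0$ the subspace of even functions with integral zero.

Given $\mu_*\ge0$, we perturb from a nondegenerate solitary wave of the monatomic lattice with masses $1+\mu_*$.

**Hypothesis (A).** There are $\beta>0$ and a nonzero $\sigma\in E^2$ such that
$$(1+\mu_*)c^2\sigma''=\delta^2F(\sigma),\tag{3}$$
and the operator $\mathcal Hf=(1+\mu_*)c^2f''-\delta^2\big(F'(\sigma)f\big)$ is an isomorphism from $E^2$ onto $E^0_0$.

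In the language of [2], $c$ is a $(1+\mu_*)^{-1}V$-admissible wave speed. For example, near-sonic waves for the cubic potential have this property [3, 5].

### Previous results

Kevrekidis, Stefanov and Xu [6] found condition (2). They showed that it reduces the problem to a convolution equation with a compactly supported kernel, and they constructed solitary waves for Hertzian potentials variationally. Away from antiresonance, Faver [1] constructed nanopterons for the cubic potential and small $\mu$.

For general potentials, the best result I know is the following.

**Theorem FGW** (Faver, Goodman and Wright [2, Theorems 2.2 and 2.3]). *Let $V\in C^5$ and $V'(0)=0$. Consider either of two cases.*

* *Small mass: $\kappa>0$ is fixed, $\mu=\kappa/(4\pi^2c^2n^2-\kappa)$, and (A) holds with $\mu_*=0$.*
* *Stiff spring: $\mu>0$ is fixed, $\kappa=4\pi^2c^2n^2\mu/(1+\mu)$, and (A) holds with $\mu_*=\mu$.*

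*There are $C$ and $N$ such that, for $n\ge N$, system (1) has a unique solution in $X^2\times X^2$ with $\rho_1$ even, $\rho_2$ odd, and*
$$
\begin{aligned}
&\|\rho_1-\sigma\|_2\le C/n^2,\quad \|\rho_2\|_2\le C/n&&\text{(small mass)},\\
&\|\rho_1-\sigma\|_2+\|\rho_2\|_2\le C/n&&\text{(stiff spring)}.
\end{aligned}
$$
*If $V$ is smooth, then so is the solution, and $\|\rho_1-\sigma\|_s+\|\rho_2\|_s\le C_s/n^2$ for every $s\ge0$.*

### What is new

We prove the following statement, which contains both cases.

**Theorem 1.** *Let $V\in C^4$ and $V'(0)=0$, and assume (A). For all large $n$, let $\mu_n,\kappa_n>0$ satisfy (2), and suppose that $\mu_n\to\mu_*$. Put*
$$\varepsilon_n=|\mu_n-\mu_*|+n^{-2}.$$
*There are $r>0$ and $N$ such that, for $n\ge N$, system (1) with $(\mu,\kappa)=(\mu_n,\kappa_n)$ has exactly one solution $(\rho_1,\rho_2)\in E^2\times X^2$ with $\|\rho_1-\sigma\|_2\le r$. The function $\rho_2$ is odd. For every integer $k\ge2$ such that $V\in C^{k+2}$, there is $C_k$ with*
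$$\|\rho_1-\sigma\|_k+\|\rho_2\|_k\le C_k\,\varepsilon_n\qquad\text{for all }n\ge N.\tag{4}$$

In particular, the rate $n^{-2}$ holds in $X^2$ in both limits as soon as $V\in C^4$. In [2] this rate is obtained for both profiles only when $V$ is smooth. We also show that it is optimal.

The main contribution is the proof. The only earlier proof of Theorem FGW that I know is that of [2]. Like ours, it eliminates $\rho_2$ and uses a contraction. Three observations remove most of the surrounding work.

1. **Use the balance of total momentum.** This equation does not contain $\kappa$, so the two limits become the same problem. It replaces the partial-fraction analysis of [2] and the separate treatment of the two cases. We apply (A) to it directly, without inverting $\partial_x^2$.

2. **Solve for the resonator in physical space.** The proof in [2] uses nine bounds on four families of Fourier multipliers, based on a quoted theorem about symbols analytic in a strip. We need two bounds on one integral operator. They follow from its definition and one line of integration by parts.

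3. **Measure the error by the residual at $\sigma$.** In [2] the error is first bounded by the operator norm of the perturbation, which gives only $O(1/n)$ in the stiff limit. The final rates are then recovered by a separate inductive scheme of estimates for each limit. The residual at $\sigma$ is already $O(\varepsilon_n)$ in every norm, so the contraction itself gives the final rate.

The compact support of the kernel at antiresonance is the observation of [6]. The two bounds in Lemma 4 have Fourier-side counterparts in [2]. Hadadifard and Wright [4] also integrate the resonator's response by parts, in their study of the Cauchy problem. No result from these papers is used below.

## 2. Routine facts about the spaces

From now on, $k\ge2$ is an integer with $V\in C^{k+2}$. Constants $C$ may depend on $k$ but never on $n$.

The weight $w=\cosh^\beta$ satisfies $|w^{(j)}|\le C_jw$ and $w(x+t)\le e^{\beta|t|}w(x)$. Hence $\|f\|_k$ is equivalent to $\sum_{j\le k}\|wf^{(j)}\|_{L^2}$, and translations by $|t|\le\frac12$ are uniformly bounded on $X^k$. The operator $\delta$ reverses parity. Since $X^0\subset L^1$, derivatives and differences have integral zero. Thus $\partial_x^2$ and $\delta^2$ map $E^k$ boundedly into $E_0^{k-2}$.

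The next two lemmas are standard. We include their proofs for completeness.

**Lemma 2.** *The map $u\mapsto F(u)$ is $C^1$ from $X^k$ to itself, with derivative $M(u)h=F'(u)h$.*

*Proof.* Each derivative of $F'(u)h$ of order at most $k$ is a sum of terms
$$F^{(j+1)}(u)\,u^{(a_1)}\cdots u^{(a_j)}\,h^{(b)},\qquad a_i\ge1,\quad a_1+\dots+a_j+b\le k.$$
The first factor depends continuously in $L^\infty$ on $u\in H^k$. Estimate one of the other factors, of highest order, in $L^2$. The remaining ones have order below $k$, so they lie in $H^1\subset L^\infty$.

Thus $M(u)$ is bounded on $H^k$ and depends continuously on $u$ in operator norm. Its norm on $X^k$ is the same, because it commutes with multiplication by $w$. The lemma now follows from $F(0)=0$ and $F(u+h)-F(u)=\int_0^1M(u+th)h\,dt$. ∎

**Lemma 3.** *The functions $\sigma$ and $F(\sigma)$ belong to $X^{k+1}$, as do both components of any solution of (1) in $X^2\times X^2$. Moreover, $\mathcal H:E^k\to E_0^{k-2}$ is an isomorphism.*

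*Proof.* Solve (1) or (3) for the second derivatives. By Lemma 2, a solution in $X^j$ with $2\le j\le k$ has its second derivatives in $X^j$, so it lies in $X^{j+1}$. Hence it lies in $X^{k+1}$. Then $(F(\sigma))'=M(\sigma)\sigma'\in X^k$, so $F(\sigma)\in X^{k+1}$.

In the same way, $f\in X^2$ and $\mathcal Hf\in X^{k-2}$ imply $f\in X^k$. By (A), $\mathcal H:E^k\to E_0^{k-2}$ is therefore a bounded bijection, and so an isomorphism. ∎

## 3. The resonator

For $\omega=2\pi n$, define
$$G_nf(x)=\int_{-1/2}^{1/2}g(t)f(x+t)\,dt,\qquad g(t)=\frac{(-1)^n\sin\omega t}{\omega}.$$
Since $g$ is odd, $G_n$ maps even functions to odd functions.

**Lemma 4.** *For $f\in X^k$, the function $y=G_nf$ is the only solution in $X^2$ of $y''+\omega^2y=-\delta f$. Moreover,*
$$\|G_nf\|_k\le Cn^{-1}\|f\|_k,\qquad \|G_nf\|_k\le Cn^{-2}\|f\|_{k+1},\tag{5}$$
*the latter for $f\in X^{k+1}$.*

*Proof.* The first bound holds because $|g|\le1/\omega$. We have $g(\pm\frac12)=0$, $g'(\pm\frac12)=1$ and $g''=-\omega^2g$. Integrating by parts twice gives
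$$(G_nf)''=-\int_{-1/2}^{1/2}g'(t)f'(\cdot+t)\,dt=-\delta f-\omega^2G_nf.$$
This is the differential equation. Since $|g'|\le1$, the last equality also gives $\omega^2\|G_nf\|_k\le C\|f\|_{k+1}$. Finally, two solutions differ by a sinusoid, which lies in $L^2$ only if it vanishes. ∎

## 4. Proof of Theorem 1

**Step 1: eliminating $\kappa$ and $\rho_2$.** Multiply the first equation of (1) by $1+\mu_n$ and add $\delta$ of the second. The terms containing $\kappa_n$ cancel, leaving the balance of total momentum. By (2), system (1) is therefore equivalent to
$$c^2\big((1+\mu_n)\rho_1+\mu_n\delta\rho_2\big)''=\delta^2F(\rho_1),\qquad c^2(\rho_2''+\omega^2\rho_2)=-\delta F(\rho_1).\tag{6}$$
For $(\rho_1,\rho_2)\in E^2\times X^2$, Lemma 4 shows that the second equation holds exactly when
$$\rho_2=c^{-2}G_nF(\rho_1).$$
In particular, $\rho_2$ is odd. The first equation then becomes
$$\Phi(\rho_1)+\partial_x^2P_n(\rho_1)=0,\tag{7}$$
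where
$$\Phi(u)=(1+\mu_*)c^2u''-\delta^2F(u),\qquad P_n(u)=c^2(\mu_n-\mu_*)u+\mu_n\,\delta G_nF(u).$$

**Step 2: the contraction.** By Lemma 2, the maps $\Phi:E^k\to E_0^{k-2}$ and $P_n:E^k\to E^k$ are $C^1$. We have $\Phi(\sigma)=0$ and $D\Phi(\sigma)=\mathcal H$, which is invertible by Lemma 3. The solutions of (7) in $E^k$ are exactly the fixed points of
$$T_n(u)=\big[u-\mathcal H^{-1}\Phi(u)\big]-\mathcal H^{-1}\partial_x^2P_n(u).$$

The map in brackets is independent of $n$, fixes $\sigma$, and has derivative zero there. Choose a closed ball $B_k\subset E^k$ about $\sigma$, of radius $r_k>0$, on which this derivative has norm at most $\frac14$ and $\|M(u)\|$ is bounded. Since $F(\sigma)\in X^{k+1}$, the two bounds in (5) give, respectively,
$$\sup_{u\in B_k}\|DP_n(u)\|\le C\big(|\mu_n-\mu_*|+n^{-1}\big)\to0,\qquad \|P_n(\sigma)\|_k\le C\varepsilon_n.$$
So there is $N_k$ such that, for $n\ge N_k$, the map $T_n$ is $\frac12$-Lipschitz on $B_k$ and
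$$\|T_n(\sigma)-\sigma\|_k\le C\varepsilon_n\le r_k/2.$$
Hence $T_n$ maps $B_k$ into itself and has exactly one fixed point $\rho_1$ there. It satisfies
$$\|\rho_1-\sigma\|_k\le2\|T_n(\sigma)-\sigma\|_k\le C\varepsilon_n.$$
Splitting $F(\rho_1)$ as in [2] and using (5) again, we get
$$c^2\|\rho_2\|_k\le\|G_nF(\sigma)\|_k+\big\|G_n\big(F(\rho_1)-F(\sigma)\big)\big\|_k\le Cn^{-2}+Cn^{-1}\varepsilon_n\le C\varepsilon_n.$$

**Step 3: one threshold serves for all $k$.** Take $r=r_2$ and $N=N_2$. The case $k=2$ gives existence, uniqueness and (4) in $X^2$.

Now let $k>2$. For all large $n$, the fixed point found in $B_k$ lies in $B_2$, because $\varepsilon_n\to0$. It is therefore the solution already constructed, and (4) holds for these $n$. For the finitely many remaining $n\ge N$, the left side of (4) is finite by Lemma 3, so it suffices to enlarge $C_k$. ∎

## 5. Consequences

**Proof of Theorem FGW.** Condition (2) holds in both cases. In the small-mass case, $\mu_n$ is positive for large $n$ and $\mu_n-\mu_*=\mu_n=O(n^{-2})$. In the stiff case, $\mu_n=\mu_*$. Thus $\varepsilon_n=O(n^{-2})$ in both cases, and (4) with $k=2$ gives a solution with the stated parities and bounds.

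Increase $N$ so that $C/N\le r$. Every solution obeying the stated bounds then has $\|\rho_1-\sigma\|_2\le r$, which gives uniqueness.

If $V$ is smooth, (4) holds for every $k\ge2$ with this same $N$. The profiles are therefore smooth, and the estimate for real $s\ge0$ follows by taking $k\ge s$. ∎

**The rate $n^{-2}$ is optimal.** By (4), $\rho_1\to\sigma$ and $\rho_2\to0$ in $X^2$. The second equation of (6) then gives
$$4\pi^2c^2n^2\rho_2=-\delta F(\rho_1)-c^2\rho_2''\longrightarrow-\delta F(\sigma)\quad\text{in }X^0.$$
The limit is nonzero, since otherwise (3) would give $\sigma''=0$ and hence $\sigma=0$. So in neither limit is $\|\rho_1-\sigma\|_s+\|\rho_2\|_s$ of order $o(n^{-2})$, for any $s\ge0$.
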